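\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\move}[1]{\xrightarrow{\,#1\,}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\act}[1]{\mathsf{#1}}
\newcommand{\bnu}{{\bar\nu}}
\newcommand{\code}{\operatorname{code}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\gG}{\mathfrak{G}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\mM}{\mathfrak{M}}
\newcommand{\mW}{\mathfrak{W}}

\title{Undecidability of Bisimilarity for\\
  Partially Commutative Context-Free Processes}
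\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A partially commutative context-free process is given by a grammar in
  Greibach normal form whose nonterminals commute according to an
  independence relation. We prove that strong bisimilarity of such
  processes is undecidable, even if they are normed. More precisely, it is
  $\Pi^0_1$-complete for a fixed normed grammar that has a single action
  and whose configurations are all series-parallel. For transitive
  dependence relations, i.e., for stateless multi-pushdown automata, we
  prove undecidability with three stacks, and PSPACE-hardness in the
  normed case.

  These results settle the decidability of bisimilarity for the class
  introduced by Czerwi\'nski, Fr\"oschle, and Lasota (who gave a polynomial
  time algorithm for a subclass). They contrast with the theorem of
  Hirshfeld and Jerrum that bisimilarity is decidable for normed process
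  algebra.

  \medskip\noindent
  \emph{Keywords:} Bisimilarity, Mazurkiewicz Trace, Context-Free Process,
  Multi-Pushdown Automaton
\end{abstract}

\section{Introduction}

Context-free processes (BPA) model sequential recursive programs without
global state. Their language equivalence is undecidable. Baeten, Bergstra,
and Klop \cite{BBK93} showed that bisimilarity is nevertheless decidable
provided the processes are \emph{normed}, i.e., can always terminate.
Christensen, H\"uttel, and Stirling \cite{CHS95} later removed this
assumption. If a configuration is read as a multiset of nonterminals
instead of a word, one obtains the basic parallel processes (BPP), and
bisimilarity is decidable for them as well \cite{CHM93}. In the normed
case, Hirshfeld, Jerrum, and Moller gave polynomial time algorithms for
both classes \cite{HJM96a,HJM96b}.

There are two natural common generalizations of BPA and BPP. The first one
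is process algebra (PA), where configurations are terms built by sequential
and parallel composition. Hirshfeld and Jerrum \cite{HJ99} proved that
bisimilarity of normed PA is decidable. The second one, called BPC, is due
to Czerwi\'nski, Fr\"oschle, and Lasota \cite{CFL09,CFL11}. They keep the
grammar as it is and let some pairs of nonterminals commute, so that a
configuration is a Mazurkiewicz trace. If the dependence relation is
transitive, this yields exactly the stateless multi-pushdown automata, whose
reachability problem is decidable \cite{CHL13}. The main result of
\cite{CFL09,CFL11} is a polynomial time algorithm for bisimilarity in a
subclass of normed BPC that contains normed BPA and normed BPP (see also
\cite{Cze13,CL12}). To the best of our knowledge, it has remained open since
then whether bisimilarity is decidable for all of BPC, or at least for all
of normed BPC.

We show that it is not. Our results are the following.
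\begin{enumerate}[label=(\arabic*)]
\item Bisimilarity of normed BPC is $\Pi^0_1$-complete. This holds for a
  fixed grammar with one action over a series-parallel dependence alphabet
  (Theorem~\ref{thm:main}).
\item Bisimilarity of transitive BPC is $\Pi^0_1$-complete. This holds for
  a fixed stateless automaton with three stacks
  (Theorem~\ref{thm:transitive}).
\item Bisimilarity of normed transitive BPC is PSPACE-hard
  (Theorem~\ref{thm:pspace}).
\end{enumerate}
In (1), every configuration is a series-parallel partial order, as is every
configuration of a PA process. Hence the decidability of normed PA is not
explained by the shape of its configurations. By (3), no polynomial time
algorithm covers all normed stateless multi-pushdown automata unless
$\mathrm{P}=\mathrm{PSPACE}$. We do not know whether bisimilarity is
decidable for this last class.

The obstacle to an undecidability proof is the absence of synchronization.
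A move rewrites a single letter and does not inspect any other. For Petri
nets, Jan\v{c}ar's undecidability proof \cite{Jan95} uses transitions that
change a control place and a counter at once, and BPC has no such
transitions. Normedness adds a second difficulty: whatever letter is placed
on a counter to protect it can be erased again. To obtain~(1), we show that
\begin{enumerate}[label=(\roman*)]
\item a two-counter machine can be simulated by a \emph{window machine},
  whose two controls merely permit the removal of a stack letter and never
  remove one themselves (Proposition~\ref{prop:window}),
\item a guard of a window machine can be tested by two letters that behave
  alike but block different letters (Lemma~\ref{lem:probe}), and
\item the difference between two processes can be stored as the parity of
  two bits, one on each stack, so that uncovering either stack destroys it
  (Lemma~\ref{lem:symmetry} and Proposition~\ref{prop:safe}).
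\end{enumerate}
Guards are enforced by the technique that Jan\v{c}ar and Srba \cite{JS08}
call Defender's forcing. We use it in the form of the Or-gadget known, e.g.,
from Benedikt, G\"oller, Kiefer, and Murawski \cite{BGKM13}. Hiding a twist
in a parity, as in (iii), is an idea familiar from the graphs of Cai,
F\"urer, and Immerman \cite{CFI92}. In the proof of~(2), an incorrect move is
answered by a move of a stack letter that makes the two processes
equivalent. This is how incorrect zero tests are punished in \cite{Jan95}.

\section{Preliminaries}

We write $\oplus$ for addition modulo $2$. For $\nu\in\{1,2\}$, we set
$\bnu=3-\nu$.

\subparagraph{Traces}
Let $V$ be a finite set of letters and $D$ a reflexive and symmetric
relation on~$V$. We call $(V,D)$ a \emph{dependence alphabet}. Two letters
are \emph{dependent} if they are related by $D$, and \emph{independent}
otherwise. A \emph{trace} is an element of the quotient of $V^*$ by the
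equations $XY=YX$ for independent letters $X$ and~$Y$. We denote a trace by
any word that represents it.

A letter $X$ is \emph{minimal} in the trace $s$ if $s=Xs'$ for some
trace~$s'$. This can be read off any word representing $s$: the letter $X$
is minimal iff it occurs and is independent of all letters to the left of
its first occurrence. The trace $s'$ is then obtained by deleting this
occurrence (cf.~\cite{DR95}).

If $D$ is transitive, its equivalence classes are called \emph{threads}, and
a trace amounts to one word per thread. The \emph{series composition} of two
disjoint dependence alphabets is their union where letters from different
parts are dependent. In the \emph{parallel composition}, letters from
different parts are independent. A dependence alphabet is
\emph{series-parallel} if it can be built from single letters by these two
operations. Every trace over such an alphabet is a series-parallel partial
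order.

\subparagraph{Bisimilarity}
Consider a transition system with \emph{moves} $s\move{a}r$ labeled by
\emph{actions}~$a$. A symmetric relation $S$ on its states is a
\emph{bisimulation} if, for all $(s,s')\in S$, every move $s\move{a}r$ has
an \emph{answer} $s'\move{a}r'$ with $(r,r')\in S$. The greatest
bisimulation is an equivalence relation. It is called \emph{(strong)
bisimilarity} and denoted~$\sim$. We use the following standard facts
(cf.~\cite{Mil89}).
\begin{enumerate}[label=(B\arabic*)]
\item\label{B:upto} Let $S$ be symmetric and let $\approx_S$ be the relation
  ${\sim}\circ(S\cup\Id)\circ{\sim}$. Suppose that, for all $(s,s')\in S$,
  every move $s\move{a}r$ has an answer $s'\move{a}r'$ with $r\approx_S r'$.
  Then $S\subseteq{\sim}$.
\item\label{B:pi} If every state has only finitely many moves, then two
  states are non-bisimilar iff they can be distinguished within finitely
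  many moves. Hence, if the finite set of moves of a state is computable,
  then $\sim$ belongs to $\Pi^0_1$.
\end{enumerate}

\subparagraph{Two-Counter Machines}
A \emph{two-counter machine} has \emph{lines} $0,1,\dots,\ell$. Every line
$p\ge1$ operates on a counter $\nu(p)\in\{1,2\}$ and carries one of two
instructions. The instruction $\mathrm{inc}(r)$ increments the counter and
jumps to line~$r$. The instruction $\mathrm{dec}(r,r')$ decrements the
counter and jumps to $r$ if the counter is positive, and jumps to $r'$
otherwise. We set $\nu(0)=1$. The machine \emph{halts on $n$} if it reaches
line $0$ when started in line $1$ with counter values $n$ and~$0$. By
Minsky~\cite{Min61}, there is a machine for which the set of these numbers
$n$ is $\Sigma^0_1$-complete. We fix such a machine~$\mM$.

\section{Partially Commutative Processes and Problem Statement}

\begin{definition}[\cite{CFL09,CFL11}]
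  A \emph{BPC grammar} consists of a dependence alphabet $(V,D)$ and a
  finite set of \emph{productions} $X\move{a}\alpha$, where $X\in V$, $a$ is
  an action, and $\alpha\in V^*$. The states of its transition system are
  the traces over $(V,D)$. Its moves are
  \[
    Xs\move{a}\alpha s
  \]
  for every production $X\move{a}\alpha$ and every trace~$s$. The grammar is
  \emph{transitive} if $D$ is transitive. It is \emph{normed} if the empty
  trace $\eps$ is reachable from every letter.
\end{definition}

Thus a move rewrites a minimal letter, and the result is put in front of the
entire remaining trace. The classes BPA and BPP arise if no two letters, or
any two distinct letters, are independent. In a transitive grammar, every
thread is a stack. A move pops the top of one stack and may push letters
onto all stacks.

In a normed grammar, $\eps$ is reachable from every trace~$s$. The length of
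a shortest path from $s$ to $\eps$ is the \emph{norm} of~$s$. Since $\eps$
is the only trace without moves, bisimilar traces have the same norm.

Letters interact only by blocking each other. The next two examples show the
two uses that we will make of this.

\begin{example}\label{ex:probe}
  Consider the productions $X\move{e}\eps$, $Y\move{e}\eps$, and
  $Z\move{z}\eps$, and let $\{Y,Z\}$ be the only pair of independent
  letters. Then $X\sim Y$. But $XZ\not\sim YZ$ since only $YZ$ has a
  $z$-move. So a pair of bisimilar letters can detect a letter below it.
\end{example}

\begin{example}\label{ex:window}
  Let $\{P,A\}$ be the only pair of independent letters among $P,A,B$, and
  let $A\move{a}\eps$ and $B\move{b}\eps$ be the productions for $A$
  and~$B$. From the trace $P\,ABAB\cdots AB$, the first $A$ can be removed
  while $P$ stays in place. After that, $P$ blocks the letter $B$, which in
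  turn blocks the next~$A$. So $P$ opens a window through which at most one
  letter can leave.
\end{example}

The \emph{bisimilarity problem} asks, given a BPC grammar and two traces $s$
and $s'$, whether $s\sim s'$. It belongs to $\Pi^0_1$ by \ref{B:pi}. To prove
it hard, we will simulate the machine $\mM$ by a pair of traces. Note that
the letter $P$ from Example~\ref{ex:window} cannot force the removal of $A$,
nor does it learn whether the removal took place. We therefore first turn
$\mM$ into a machine that does not need either of these abilities.

\section{Window Machines}

A window machine has two \emph{sides}, each with its own finite control and
its own stack. Every step changes one side only.

\begin{definition}
  A \emph{window machine} consists of the following data for each side
  $\nu\in\{1,2\}$, where the sets $Q_1$, $Q_2$, $\Gamma_1$, and $\Gamma_2$
  are finite and pairwise disjoint.
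  \begin{itemize}
  \item A set $Q_\nu$ of \emph{states} with a \emph{final state} $f_\nu$.
    Every state is either \emph{open} or \emph{closed}.
  \item A set $\Gamma_\nu$ of \emph{stack letters} with a \emph{bottom
    letter} $\bot_\nu$.
  \item A letter $O(p)\in\Gamma_\nu\setminus\{\bot_\nu\}$ for every open
    state $p\in Q_\nu$.
  \item A finite set $T_\nu$ of \emph{transitions} $(p,z,u,q)$ with
    $p,q\in Q_\nu$ and $u\in\Gamma_\nu^*$. The \emph{guard} $z$ is a letter
    from $\Gamma_\nu$ or a closed state from $Q_\bnu$.
  \end{itemize}
\end{definition}

A \emph{configuration} is a tuple $c=(p_1,w_1,p_2,w_2)$ with $p_\nu\in Q_\nu$
and $w_\nu\in\Gamma_\nu^*\bot_\nu$. The guard $z$ of a transition from
$T_\nu$ \emph{holds} in $c$ if $z$ is the first letter of $w_\nu$ or
$z=p_\bnu$. There are two kinds of steps of side $\nu$.
\begin{itemize}
\item If $p_\nu$ is open and $w_\nu$ starts with $O(p_\nu)$, then this letter
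  can be \emph{removed}. The states do not change.
\item A transition $(p,z,u,q)\in T_\nu$ is \emph{applicable} if $p=p_\nu$ and
  its guard holds. Applying it replaces $p_\nu$ with $q$ and $w_\nu$ with
  $uw_\nu$.
\end{itemize}
We call $c$ \emph{accepting} if some configuration reachable from $c$ has
both sides in their final states. We call $c$ \emph{safe} if no configuration
reachable from $c$ has any side in its final state. In both cases, $c$ counts
as reachable from itself.

\begin{proposition}\label{prop:window}
  There are a window machine $\mW$ and a computable sequence of
  configurations $c_n$ such that $c_n$ is accepting if $\mM$ halts on $n$,
  and safe otherwise.
\end{proposition}

\begin{proof}
  Side $\nu$ stores counter $\nu$ of $\mM$ as an alternating word over
  $\Gamma_\nu=\{\bot_\nu,a_\nu,b_\nu\}$. Set
  $\nxt(\bot_\nu)=\nxt(b_\nu)=a_\nu$ and $\nxt(a_\nu)=b_\nu$. Then define
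  $\code_\nu(0)=\bot_\nu$ and $\code_\nu(k+1)=\nxt(x)\code_\nu(k)$, where $x$
  is the first letter of $\code_\nu(k)$. Adjacent letters of
  $\code_\nu(k)$ are distinct.

  The machine $\mW$ has the following states.
  \begin{itemize}
  \item Every side $\nu$ has an idle state $\iota_\nu$, and side $2$ has the
    state $f_2$.
  \item For every line $r$ and $\nu=\nu(r)$, there are states $r$ and $r^?$
    on side $\nu$ and a state $r^!$ on side~$\bnu$. The final state $f_1$ is
    the line $0$.
  \item For every line $p$ that carries a decrement, $\nu=\nu(p)$, and
    $x\in\{a_\nu,b_\nu\}$, there is a state $p[x]$ on side~$\nu$.
  \end{itemize}
  The states $p[x]$ are open with $O(p[x])=x$, and all other states are
  closed. For a line $r$ and a side $\nu$, let $r@\nu$ be $r$ if
  $\nu(r)=\nu$, and $r^!$ otherwise. In both cases, $r@\nu\in Q_\nu$. The
  transitions are as follows.
  \begin{enumerate}[label=(W\arabic*)]
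  \item\label{W:inc} If line $p$ carries $\mathrm{inc}(r)$ and $\nu=\nu(p)$:
    the transitions $(p,x,\nxt(x),r@\nu)$ for $x\in\Gamma_\nu$.
  \item\label{W:dec} If line $p$ carries $\mathrm{dec}(r,r')$ and
    $\nu=\nu(p)$: the transitions
    \[
      (p,\bot_\nu,\eps,r'@\nu),\qquad (p,x,\eps,p[x]),\qquad
      (p[x],y,\eps,r@\nu)
    \]
    for $x\in\{a_\nu,b_\nu\}$ and $y\in\Gamma_\nu\setminus\{x\}$.
  \item\label{W:pass} For every line $r$ and $\nu=\nu(r)$: the transitions
    \[
      (\iota_\nu,r^!,\eps,r^?),\qquad (r^!,r^?,\eps,\iota_\bnu),\qquad
      (r^?,\iota_\bnu,\eps,r)\,.
    \]
  \item\label{W:fin} The transition $(\iota_2,f_1,\eps,f_2)$.
  \end{enumerate}

  Let $\langle p,k_1,k_2\rangle$ be the configuration with stacks
  $\code_1(k_1)$ and $\code_2(k_2)$ where side $\nu(p)$ is in state $p$ and
  the other side is idle. Suppose $p\ne0$. We claim that, starting from
  $\langle p,k_1,k_2\rangle$, exactly one step is possible at any time until
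  $\mW$ reaches the configuration that encodes the successor of
  $(p,k_1,k_2)$ in $\mM$.

  An idle side can only move if the other side is in state $f_1$ or in a
  state $r^!$. So it waits while side $\nu=\nu(p)$ executes \ref{W:inc} or
  \ref{W:dec}. An increment, or a decrement of the value $0$, takes one
  transition, which is determined by the top letter. A decrement of a
  positive value first leads to the state $p[x]$, where $x$ is the top
  letter. Now the only possible step is the removal of~$x$. The new top
  letter differs from $x$, so no second removal is possible, and exactly one
  transition leaves $p[x]$. In all cases, the stack is updated correctly and
  side $\nu$ arrives in the state $r@\nu$, where $r$ is the next line
  of~$\mM$. If $\nu(r)=\nu$, we are done. Otherwise, the three transitions
  from \ref{W:pass} for $r$ become applicable one after the other, and
  nothing else does. They put side $\bnu$ into state $r$ and make side $\nu$
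  idle. This proves the claim.

  Set $c_n=\langle1,n,0\rangle$. If $\mM$ halts on $n$, then $\mW$ reaches a
  configuration $\langle0,k_1,k_2\rangle$, and \ref{W:fin} shows that $c_n$
  is accepting. Otherwise, the only run from $c_n$ never enters the state
  $f_1$. Then \ref{W:fin} is never applicable, so $c_n$ is safe.
\end{proof}

For the rest of the paper, $\mW$ and $c_n$ are as in this proposition. We
write $\Gamma=\Gamma_1\cup\Gamma_2$ and $T=T_1\cup T_2$.

\section{Bisimilarity of Normed BPC is Undecidable}

This section proves our main result.

\begin{theorem}\label{thm:main}
  There is a normed BPC grammar with a single action over a series-parallel
  dependence alphabet whose bisimilarity relation is $\Pi^0_1$-complete.
\end{theorem}

We will represent a configuration of $\mW$ by its two stacks, each covered by
a letter that we call a \emph{head}. A head holds the state of its side and
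one further bit. The two traces to be compared will differ in the parity of
these two bits. The proof proceeds in four steps.
\begin{enumerate}
\item We construct a normed grammar $\gG$ for which flipping both bits is a
  symmetry. The difference between the two traces can therefore be moved to
  either head, and it disappears as soon as one head is erased.
\item We show that guards can be tested as in Example~\ref{ex:probe}.
\item We deduce that the parity is invisible in safe configurations and
  visible in accepting ones.
\item We reduce the number of actions to one.
\end{enumerate}

\subsection{The grammar}

The grammar $\gG$ has the following letters, where $i,j,k\in\{0,1\}$.
\begin{itemize}
\item For $\nu\in\{1,2\}$, the \emph{block} $V_\nu$ consists of the stack
  letters from $\Gamma_\nu$, the \emph{heads} $p^i$ for $p\in Q_\nu$, and the
  \emph{probes} $\pi_z^k$, where $z$ is a letter from $\Gamma_\nu$ or a
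  closed state from~$Q_\nu$.
\item For $i\in\{0,1\}$, the \emph{block} $M_i$ consists of the two
  \emph{marks} $m_1^i$ and $m_2^i$.
\item For every transition $t\in T$, there are four \emph{choice letters}
  $t^{jk}$. They belong to no block.
\end{itemize}
Exactly the following pairs of letters are independent.
\begin{enumerate}[label=(I\arabic*)]
\item Any two letters from different blocks.
\item\label{I:window} The head $p^i$ and the stack letter $O(p)$, for every
  open state $p$.
\item\label{I:probe} The probe $\pi_x^1$ and $x$, for every $x\in\Gamma$, as
  well as the probe $\pi_p^1$ and $p^i$, for every closed state~$p$.
\end{enumerate}
In particular, a choice letter depends on all letters, and a probe $\pi_z^0$
depends on all letters of its block.

The productions are listed below. Their actions are the stack letters, the
states, and the transitions of $\mW$, together with the new symbols
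$\act{e}$, $\act{go}$, $\act{chk}$, $\act{h}_1$, $\act{h}_2$, $\act{m}_1$,
and $\act{m}_2$.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G:erase} Every letter can be erased. We have $x\move{x}\eps$ for
  $x\in\Gamma$, $p^i\move{p}\eps$ for heads, $m_\nu^i\move{\act{m}_\nu}\eps$
  for marks, and $X\move{\act{e}}\eps$ for probes and choice letters~$X$.
\item\label{G:choose} For $t=(p,z,u,q)\in T$ and $j\oplus k=i$, we have
  $p^i\move{t}t^{jk}$.
\item\label{G:resolve} For $t=(p,z,u,q)\in T$, we have
  $t^{jk}\move{\act{go}}q^ju$ and $t^{jk}\move{\act{chk}}\pi_z^k$.
\item\label{G:final} For $\nu\in\{1,2\}$, we have
  $f_\nu^i\move{\act{h}_\nu}m_\nu^i$.
\end{enumerate}
The productions \ref{G:choose} and \ref{G:resolve} form the Or-gadget
(cf.~\cite{BGKM13}).

\begin{lemma}\label{lem:shape}
  The grammar $\gG$ is normed, and its dependence alphabet is
  series-parallel.
\end{lemma}

\begin{proof}
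  Normedness follows from \ref{G:erase}. A nonempty set of pairwise dependent
  letters is series-parallel, which covers $M_0$ and $M_1$. We partition
  $V_\nu$ into the following groups:
  \begin{itemize}
  \item for $x\in\Gamma_\nu$, the parallel composition of $\{x\}$ and
    $\{\pi_x^1\}\cup\{p^0,p^1\mid p\text{ open},\,O(p)=x\}$,
  \item for closed $p\in Q_\nu$, the parallel composition of $\{\pi_p^1\}$
    and $\{p^0,p^1\}$, and
  \item the singletons $\{\pi_z^0\}$.
  \end{itemize}
  Each set mentioned here consists of pairwise dependent letters. By
  \ref{I:window} and \ref{I:probe}, $V_\nu$ is the series composition of
  these groups. The whole alphabet arises by composing the four blocks in
  parallel and then adding the choice letters in series.
\end{proof}

For a configuration $c=(p_1,w_1,p_2,w_2)$ and $i,j\in\{0,1\}$, the trace
\[
  c^{ij}=p_1^i\,w_1\;p_2^j\,w_2
\]
is an \emph{encoding} of $c$ of \emph{parity} $i\oplus j$. Its minimal letters
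are the two heads and, if $p_\nu$ is open and $w_\nu$ starts with $O(p_\nu)$,
this first letter of $w_\nu$. So a stack letter can move in $c^{ij}$ iff it
can be removed in~$c$.

\begin{lemma}\label{lem:symmetry}
  Encodings of the same configuration that have the same parity are
  bisimilar.
\end{lemma}

\begin{proof}
  Let $\sigma$ be the involution on letters with
  \[
    \sigma(p^i)=p^{1-i},\qquad \sigma(m_\nu^i)=m_\nu^{1-i},\qquad
    \sigma(t^{jk})=t^{1-j,k}
  \]
  that fixes all stack letters and probes. It exchanges the blocks $M_0$ and
  $M_1$, maps $V_1$ and $V_2$ onto themselves, and respects \ref{I:window} and
  \ref{I:probe}. Hence it extends to an automorphism of the trace monoid.
  Inspecting \ref{G:erase}--\ref{G:final}, we see that
  $\sigma(X)\move{a}\sigma(\alpha)$ is a production whenever
  $X\move{a}\alpha$ is one. Therefore the graph of $\sigma$ is a bisimulation.
  Finally, $\sigma(c^{ij})=c^{1-i,1-j}$.
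\end{proof}

A \emph{$\nu$-remainder} of $c$ is one of the two traces
$\rho=w_\nu\,p_\bnu^l\,w_\bnu$ with $l\in\{0,1\}$. Then $p_\nu^0\rho$ and
$p_\nu^1\rho$ are encodings of $c$ of different parity. By
Lemma~\ref{lem:symmetry}, we have
\begin{equation}\label{eq:parity}
  c^{00}\sim c^{10}\iff p_\nu^0\rho\sim p_\nu^1\rho
\end{equation}
for either side $\nu$ and either $\nu$-remainder $\rho$ of~$c$.

\subsection{Probing a guard}

\begin{lemma}\label{lem:probe}
  Let $c=(p_1,w_1,p_2,w_2)$ be a configuration, $\rho$ a $\nu$-remainder of
  $c$, and $z$ the guard of a transition from $T_\nu$. Then
  $\pi_z^0\rho\sim\pi_z^1\rho$ if, and only if, $z$ does not hold in~$c$.
\end{lemma}

\begin{proof}
  Let $V_\mu$ be the block that contains $\pi_z^0$ and $\pi_z^1$. We split
  $\rho$ into a word $\tau$ over $V_\mu$ and a word $v_0$ over the other
  block:
  \begin{itemize}
  \item if $z\in\Gamma_\nu$, then $\mu=\nu$, $\tau=w_\nu$, and
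    $v_0=p_\bnu^l\,w_\bnu$;
  \item if $z\in Q_\bnu$, then $\mu=\bnu$, $\tau=p_\bnu^l\,w_\bnu$, and
    $v_0=w_\nu$.
  \end{itemize}
  Then $\pi_z^k\rho=v_0\,\pi_z^k\,\tau$. Set $Z=\{z\}$ in the first case and
  $Z=\{z^0,z^1\}$ in the second. The guard holds iff $\tau$ starts with a
  letter from $Z$. Moreover, $Z\subseteq V_\mu$ is the set of letters that
  have a production with action $z$, and it is also the set of letters that
  depend on exactly one of $\pi_z^0$ and $\pi_z^1$.

  Suppose that the guard holds. Then the first letter of $\tau$ is minimal in
  $v_0\,\pi_z^1\,\tau$, so this trace has a $z$-move. The trace
  $v_0\,\pi_z^0\,\tau$ has none, since $v_0$ contains no letter from $Z$ and
  $\pi_z^0$ depends on all letters of $\tau$.

  Now suppose that the guard does not hold. Then every letter occurrence in
  $\tau$ is blocked in $\pi_z^k\,\tau$, for both values of $k$. Indeed, if
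  $z$ is a stack letter, then the first letter of $\tau$ depends on $\pi_z^k$
  and all further letters depend on the first one. If $z$ is a state, then
  $\tau$ contains no letter from $Z$, so all its letters depend on $\pi_z^k$.

  The other side may still move and put letters in front of the probe. To
  account for this, let $U$ be the set of all letters except the stack
  letters of side $\mu$, the heads of side $\mu$, and the choice letters
  $t^{jk}$ with $t\in T_\mu$. Then $v_0\in U^*$ and $U\cap Z=\emptyset$.
  Furthermore, every production for a letter from $U$ has its right-hand side
  in $U^*$. Consider the pairs
  \[
    (v\,\pi_z^0\,\tau,\;v\,\pi_z^1\,\tau)\qquad\text{with }v\in U^*.
  \]
  A move of either trace rewrites a letter of $v$ or the displayed probe. In
  the first case, the other trace has the same move, and we obtain a pair of
  the same form. In the second case, the probe is independent of all letters
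  of $v$. Since $U\cap Z=\emptyset$, the same is true of the other probe. So
  both traces move with action $\act{e}$ to $v\tau$. By \ref{B:upto}, all
  these pairs are bisimilar, and the choice $v=v_0$ completes the proof.
\end{proof}

\subsection{Safe and accepting configurations}

Let $t=(p,z,u,q)$ be a transition and $\rho$ any trace. Since choice letters
depend on all letters, the trace $t^{jk}\rho$ has exactly three moves:
\begin{equation}\label{eq:three}
  t^{jk}\rho\move{\act{e}}\rho,\qquad
  t^{jk}\rho\move{\act{go}}q^ju\rho,\qquad
  t^{jk}\rho\move{\act{chk}}\pi_z^k\rho\,.
\end{equation}
If $\rho$ is a $\nu$-remainder of $c$ and $t\in T_\nu$ is applicable to $c$,
then $u\rho$ is a $\nu$-remainder of the resulting configuration.

\begin{proposition}\label{prop:safe}
  If the configuration $c$ is safe, then $c^{00}\sim c^{10}$.
\end{proposition}

\begin{proof}
  Let $S$ be the least symmetric relation that contains, for every safe
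  configuration $c$,
  \begin{enumerate}[label=(S\arabic*)]
  \item\label{S:enc} all pairs of encodings of $c$ of different parity, and
  \item\label{S:choice} all pairs $(t^{0k}\rho,t^{1k}\rho)$ where
    $t\in T_\nu$ is applicable to $c$, $\rho$ is a $\nu$-remainder of $c$,
    and $k\in\{0,1\}$.
  \end{enumerate}
  We verify the assumption of \ref{B:upto}. Throughout, we use that every
  successor of a safe configuration is safe.

  For a pair from \ref{S:choice}, we answer each of the three moves in
  \eqref{eq:three} by the move with the same action. The actions $\act{e}$ and
  $\act{chk}$ lead to equal traces, and $\act{go}$ leads to a pair from
  \ref{S:enc}.

  Now let $(s,s')$ be a pair from \ref{S:enc} for $c=(p_1,w_1,p_2,w_2)$, and
  consider a move of $s$. It rewrites a letter from $V_\nu$ for some side
  $\nu$. Write $s=p^i\rho$, where $p=p_\nu$ and $\rho$ is a $\nu$-remainder
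  of $c$. By Lemma~\ref{lem:symmetry}, we have $s'\sim p^{1-i}\rho$. Since
  $\approx_S$ is closed under composition with $\sim$, it suffices to find an
  answer from $p^{1-i}\rho$. As $c$ is safe, we have $p\ne f_\nu$, so
  \ref{G:final} does not apply. The following cases remain.
  \begin{itemize}
  \item The head is erased. We erase the head $p^{1-i}$, and both moves lead
    to~$\rho$.
  \item The stack letter $O(p)$ is erased. We answer with the same move and
    obtain a pair from \ref{S:enc} for a successor of~$c$.
  \item The move is $p^i\rho\move{t}t^{jk}\rho$, and the guard of $t$ holds
    in $c$. We answer with $p^{1-i}\rho\move{t}t^{1-j,k}\rho$ and obtain a
    pair from \ref{S:choice}.
  \item The move is $p^i\rho\move{t}t^{jk}\rho$, and the guard of $t$ does
    not hold in $c$. We answer with $p^{1-i}\rho\move{t}t^{j,1-k}\rho$. The
    two resulting traces have the same $\act{e}$-successor and the same
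    $\act{go}$-successor. Their $\act{chk}$-successors are bisimilar by
    Lemma~\ref{lem:probe}. Hence $t^{jk}\rho\sim t^{j,1-k}\rho$.\qedhere
  \end{itemize}
\end{proof}

\begin{proposition}\label{prop:accepting}
  If the configuration $c$ is accepting, then $c^{00}\not\sim c^{10}$.
\end{proposition}

\begin{proof}
  We proceed by induction on the length of a run from $c=(p_1,w_1,p_2,w_2)$
  to a configuration with both sides in their final states.

  If this length is $0$, then $p_1=f_1$ and $p_2=f_2$. For $i\in\{0,1\}$, the
  only path from $c^{i0}$ with the actions $\act{h}_1\act{h}_2$ leads to the
  trace $m_2^0\,m_1^i\,w_1w_2$. The two marks are dependent for $i=0$ and
  independent for $i=1$. Hence this trace has an $\act{m}_1$-move iff $i=1$,
  and $c^{00}\not\sim c^{10}$ follows.

  Otherwise, let the first step of the run be a step of side $\nu$ that leads
  to the configuration~$d$. Let $p=p_\nu$ and let $\rho$ be a $\nu$-remainder
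  of $c$. By \eqref{eq:parity}, it suffices to show
  $p^0\rho\not\sim p^1\rho$. By the induction hypothesis and
  \eqref{eq:parity}, encodings of $d$ of different parity are not bisimilar.

  If the step removes the letter $x$, then each of $p^0\rho$ and $p^1\rho$ has
  exactly one $x$-move. These two moves lead to encodings of $d$ of different
  parity, and we are done.

  If the step applies the transition $t=(p,z,u,q)$, consider the move
  $p^0\rho\move{t}t^{00}\rho$. The only $t$-moves of $p^1\rho$ lead to
  $t^{10}\rho$ and $t^{01}\rho$. We have $t^{00}\rho\not\sim t^{10}\rho$ since
  their $\act{go}$-successors $q^0u\rho$ and $q^1u\rho$ are encodings of $d$
  of different parity. We also have $t^{00}\rho\not\sim t^{01}\rho$: the guard
  $z$ holds in $c$, so their $\act{chk}$-successors are not bisimilar by
  Lemma~\ref{lem:probe}. Hence $p^0\rho\not\sim p^1\rho$.
\end{proof}

\subsection{Reducing the number of actions}

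\begin{lemma}\label{lem:oneAction}
  From a normed BPC grammar over $(V,D)$, one can construct a normed BPC
  grammar with a single action such that two traces over $V$ are bisimilar in
  the old grammar iff they are bisimilar in the new one. The new dependence
  alphabet is the series composition of $(V,D)$ and a set of pairwise
  dependent letters.
\end{lemma}

\begin{proof}
  Assume that the actions are $1,\dots,m$. We add letters $E_{a,i}$ for
  $1\le a,i\le m$ that depend on all letters, and we set $E_{a,0}=\eps$. The
  new grammar has the following productions, written without their unique
  action:
  \begin{itemize}
  \item $X\to E_{a,m}\,\alpha$ for every old production $X\move{a}\alpha$, and
  \item $E_{a,i}\to E_{a,i-1}$ and $E_{a,a}\to E_{a,a}$ for
    $1\le a,i\le m$.
  \end{itemize}
  It is normed since every old move is simulated by $m+1$ new ones. We write
  $\sim$ for the old bisimilarity and $\sim'$ for the new one.

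  The pairs $(E_{a,i}\,s,E_{a,i}\,s')$ with $s\sim s'$, $1\le a\le m$, and
  $0\le i\le m$ form a bisimulation for the new grammar. Hence $s\sim s'$
  implies $s\sim's'$.

  Conversely, let $s\sim's'$ be traces over $V$ and let $s\move{a}r$ be an old
  move. The new move $s\to E_{a,m}\,r$ has an answer. So there is an old move
  $s'\move{b}r'$ with $E_{a,m}\,r\sim'E_{b,m}\,r'$. For $i\ge1$, the trace
  $E_{a,i}\,r$ has exactly one move that decreases its norm, and this move
  leads to $E_{a,i-1}\,r$. It has a move that preserves its norm iff $i=a$.
  The same applies to $E_{b,i}\,r'$ with $b$ in place of $a$. Since bisimilar
  traces have the same norm, we get $E_{a,i}\,r\sim'E_{b,i}\,r'$ for all $i$
  by descending induction. The case $i=a$ yields $b=a$, and the case $i=0$
  yields $r\sim'r'$. Thus the restriction of $\sim'$ to traces over $V$ is a
  bisimulation for the old grammar.
\end{proof}

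\subsection{Proof of Theorem~\ref{thm:main}}

By Propositions~\ref{prop:window}, \ref{prop:safe}, and~\ref{prop:accepting},
we have $c_n^{00}\sim c_n^{10}$ in $\gG$ if, and only if, $\mM$ does not halt
on $n$. Hence bisimilarity in $\gG$ is $\Pi^0_1$-hard. By
Lemmas~\ref{lem:shape} and~\ref{lem:oneAction}, this also holds for a normed
grammar with a single action over a series-parallel dependence alphabet.
Membership in $\Pi^0_1$ follows from \ref{B:pi}.\qed

\section{Bisimilarity under Transitive Dependence}

The windows \ref{I:window} rely on a dependence relation that is not
transitive: an open head blocks some letters of its stack, but not all of
them. This section shows what remains for stateless multi-pushdown automata.
Without normedness, windows can be replaced by a different mechanism. With
normedness, we obtain a lower bound on the complexity.

\subsection{Arbitrary grammars}

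We now keep the states of both sides on a third stack, whose top letter is
never erased. A letter pushed onto this stack therefore hides the previous
control letter forever. This allows a stack letter to answer an incorrect
move by overwriting the control.

\begin{theorem}\label{thm:transitive}
  There is a transitive BPC grammar with three threads whose bisimilarity
  relation is $\Pi^0_1$-complete.
\end{theorem}

\begin{proof}
  For a pair of states $P=(p_1,p_2)\in Q_1\times Q_2$, let $O(P)$ be the set
  of letters $O(p_\nu)$ where $p_\nu$ is open. A transition
  $t=(p,z,u,q)\in T_\nu$ \emph{fits} $P$ if $p=p_\nu$ and, in case $z$ is a
  state, $z=p_\bnu$. We then write $Pt$ for the pair that results from $P$ by
  replacing $p_\nu$ with~$q$. Let $F=(f_1,f_2)$.

  The grammar $\gH$ has the three threads $\Gamma_1$, $\Gamma_2$, and
  $C=\{P^0,P^1\mid P\in Q_1\times Q_2\}$. Its productions are the following,
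  for all pairs $P$ and all $i\in\{0,1\}$.
  \begin{enumerate}[label=(H\arabic*)]
  \item\label{H:name} $P^i\move{P}P^i$. In addition, $F^0\move{\act{h}}F^0$.
  \item\label{H:step} $P^i\move{(P,t)}(Pt)^i\,u$ if $t=(p,z,u,q)$ fits $P$.
  \item\label{H:guard} $y\move{(P,t)}(Pt)^i\,u\,y$ if $t=(p,z,u,q)\in T_\nu$
    fits $P$, $z\in\Gamma_\nu$, and $y\in\Gamma_\nu\setminus\{z\}$.
  \item\label{H:pop} $x\move{x}\eps$ for $x\in\Gamma$.
  \item\label{H:badpop} $x\move{x}P^i$ for $x\in\Gamma\setminus O(P)$.
  \end{enumerate}
  Every production for a letter from $C$ puts a letter from $C$ in its place.
  Hence only the top letter of this thread ever matters. In other words,
  \begin{equation}\label{eq:garbage}
    P^i\delta v\sim P^i\delta'v
    \qquad\text{for all }\delta,\delta'\in C^*\text{ and }v\in\Gamma^*,
  \end{equation}
  because these pairs form a bisimulation.

  For a configuration $c=(p_1,w_1,p_2,w_2)$ with $P=(p_1,p_2)$, we set
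  $c^i=P^iw_1w_2$. We show that $c^0\sim c^1$ if $c$ is safe, and that
  $c^0\not\sim c^1$ if $c$ is accepting. Together with
  Proposition~\ref{prop:window} and \ref{B:pi}, this proves the theorem.

  First, let $S$ consist of the pairs $(c^i,c^{1-i})$ with $c$ safe and
  $i\in\{0,1\}$. We verify the assumption of \ref{B:upto} by considering the
  moves of $c^i$.
  \begin{itemize}
  \item A move \ref{H:name} has the action $P$, since $P\ne F$. It is answered
    by \ref{H:name}.
  \item A move \ref{H:guard} or \ref{H:badpop} is answered by the same
    production. Afterwards, both traces have the same top letter in the thread
    $C$ and agree in the other two threads. So they are bisimilar by
    \eqref{eq:garbage}.
  \item Consider a move \ref{H:step} for $t=(p,z,u,q)\in T_\nu$. If $t$ is
    applicable to $c$, we answer by \ref{H:step} and obtain a pair from $S$.
    Otherwise, $z$ is a stack letter and the nonempty word $w_\nu$ starts with
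    a letter $y\ne z$. We answer by the production
    $y\move{(P,t)}(Pt)^i\,u\,y$. The resulting traces are $(Pt)^i\,u\,w_1w_2$
    and $(Pt)^iP^{1-i}\,u\,w_1w_2$, which are bisimilar by \eqref{eq:garbage}.
  \item Consider a move \ref{H:pop} that erases $x$. If $x\in O(P)$, this is a
    step of $\mW$. We answer by \ref{H:pop} and obtain a pair from $S$.
    Otherwise, we answer by the production $x\move{x}P^i$. The resulting
    traces have the form $P^iv$ and $P^iP^{1-i}v$, and \eqref{eq:garbage}
    applies again.
  \end{itemize}
  Thus $c^0\sim c^1$ for all safe configurations $c$.

  Now let $c$ be accepting. We use induction on the length of a run from $c$
  to a configuration with the states $F$. If $P=F$, then $c^0$ has an
  $\act{h}$-move and $c^1$ has none. Otherwise, let $d$ be the next
  configuration of the run, so that $d^0\not\sim d^1$.
  \begin{itemize}
  \item Suppose that $d$ results from applying $t$. Then
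    $c^0\move{(P,t)}d^0$. Since the guard of $t$ holds, no production
    \ref{H:guard} with the action $(P,t)$ can be used in $c^1$. So the only
    possible answer leads to $d^1$.
  \item Suppose that $d$ results from removing $x\in O(P)$. Then
    $c^0\move{x}d^0$. An answer by \ref{H:pop} leads to $d^1$. An answer by
    \ref{H:badpop} pushes a letter $R^j$ with $x\notin O(R)$, and therefore
    $R\ne P$. The resulting trace has no $P$-move, while $d^0$ has one.
  \end{itemize}
  In both cases, no answer leads to a trace bisimilar to $d^0$. Hence
  $c^0\not\sim c^1$.
\end{proof}

\subsection{Normed grammars}

The grammar $\gH$ is not normed, and \eqref{eq:garbage} depends on this. In a
normed transitive grammar, every stack can be emptied at any time. Probes
still work, however, for properties that are preserved when letters
disappear. This suffices for the following bound, where the number of threads
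is part of the input.

\begin{theorem}\label{thm:pspace}
  The bisimilarity problem for normed transitive BPC grammars is
  PSPACE-hard.
\end{theorem}

\begin{proof}
  We reduce from the truth of quantified Boolean formulas, which is
  PSPACE-hard \cite{SM73}. Let $\varphi$ be a closed prenex formula whose
  quantifiers bind distinct variables and whose matrix is built from literals
  by binary conjunctions and disjunctions. We call the occurrences of
  subformulas \emph{nodes}. A node is a \emph{leaf} if it is a literal. Any
  other node $n$ gets a type $\wedge$ or $\vee$, two successors $n_0$ and
  $n_1$, and two words $u_0$ and $u_1$ of literals:
  \begin{itemize}
  \item A conjunction or disjunction has the corresponding type. Its
    successors are its two arguments, and $u_0=u_1=\eps$.
  \item A node $\forall x\,\psi$ has type $\wedge$, and a node
    $\exists x\,\psi$ has type $\vee$. In both cases, $n_0=n_1=\psi$,
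    $u_0=x$, and $u_1=\neg x$.
  \end{itemize}
  We think of a word $s$ of literals as the list of literals that have been
  declared false. For a leaf $n$, let $\val(n,s)$ be true iff the literal of
  $n$ does not occur in~$s$. For any other node $n$, let $\val(n,s)$ be the
  conjunction or disjunction of $\val(n_0,u_0s)$ and $\val(n_1,u_1s)$,
  according to the type of $n$. Then $\val(\varphi,\eps)$ is the truth value
  of $\varphi$. Moreover, $\val(n,s)$ depends only on the set of literals
  in~$s$, and it stays true if letters are deleted from $s$.

  The letters of the grammar are the literals, letters $n^0$ and $n^1$ for
  every node $n$, and letters $n^{jk}$ for every node $n$ of type $\vee$ and
  $j,k\in\{0,1\}$. Every literal $\lambda$ has a thread of its own, which
  contains $\lambda$ and the letters $n^1$ for the leaves $n$ with literal
  $\lambda$. All remaining letters form one further thread. The productions
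  are
  \begin{itemize}
  \item $\lambda\move{\lambda}\eps$ for literals $\lambda$, and
    $X\move{\act{e}}\eps$ for all other letters $X$,
  \item $n^i\move{\act{l}}n_0^i\,u_0$ and $n^i\move{\act{r}}n_1^i\,u_1$ for
    nodes $n$ of type $\wedge$, and
  \item $n^{j\oplus k}\move{\act{o}}n^{jk}$,
    $n^{jk}\move{\act{l}}n_0^j\,u_0$, and $n^{jk}\move{\act{r}}n_1^k\,u_1$ for
    nodes $n$ of type $\vee$.
  \end{itemize}
  This grammar is normed and transitive, and it can be computed in polynomial
  time. We claim that, for all nodes $n$ and all words $s$ of literals,
  \[
    n^0s\sim n^1s\iff\val(n,s)\text{ is true.}
  \]
  For $n=\varphi$ and $s=\eps$, this proves the theorem.

  For the implication ``$\Leftarrow$'', let $S$ be the least symmetric
  relation that contains
  \begin{itemize}
  \item $(n^0s,n^1s)$ if $\val(n,s)$ is true,
  \item $(n^{0k}s,n^{1k}s)$ if $n$ has type $\vee$ and $\val(n_0,u_0s)$ is
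    true, and
  \item $(n^{j0}s,n^{j1}s)$ if $n$ has type $\vee$ and $\val(n_1,u_1s)$ is
    true.
  \end{itemize}
  In each of these pairs, both leading letters are independent of all letters
  of $s$. (For a leaf, this is so because its literal does not occur in $s$.)
  Hence the erasure of a literal can be copied, and the result is again a pair
  from $S$. A move with action $\act{e}$, $\act{l}$, or $\act{r}$ is answered
  by the unique move with the same action, which leads to a pair from
  $S\cup\Id$. Finally, a move to $n^{jk}s$ with action $\act{o}$ is answered
  by the move to $n^{1-j,k}s$ if $\val(n_0,u_0s)$ is true, and by the move to
  $n^{j,1-k}s$ otherwise. Thus $S\subseteq{\sim}$ by \ref{B:upto}.

  For ``$\Rightarrow$'', suppose that $\val(n,s)$ is false. We show
  $n^0s\not\sim n^1s$ by induction on the height of $n$. If $n$ is a leaf with
  literal $\lambda$, then $\lambda$ occurs in $s$. It is minimal in $n^0s$,
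  but not in $n^1s$. If $n$ has type $\wedge$, then one of the actions
  $\act{l}$ and $\act{r}$ leads to a pair that is not bisimilar by the
  induction hypothesis. If $n$ has type $\vee$, then both $\val(n_0,u_0s)$ and
  $\val(n_1,u_1s)$ are false. The move $n^0s\move{\act{o}}n^{00}s$ can only be
  answered by moving to $n^{10}s$ or to $n^{01}s$. By the induction
  hypothesis, $n^{00}s$ is distinguished from the former through the action
  $\act{l}$, and from the latter through the action $\act{r}$.
\end{proof}

\section{Conclusion}

Bisimilarity is decidable if no two nonterminals commute and if all of them
commute. We have shown that it becomes undecidable under partial commutation.
This is so for normed grammars, even over series-parallel dependence
alphabets, and it is so for transitive grammars, even with three threads.
Both proofs simulate the same window machine. The first one realizes its
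windows by letters that block only part of a stack, the second one by letters
that overwrite the control.

Two cases are not covered by our results. For grammars that are both normed
and transitive, we have proved PSPACE-hardness, but we know neither an
algorithm nor an undecidability proof. For transitive grammars in general,
bisimilarity is decidable with one thread \cite{CHS95} and undecidable with
three, and the case of two threads remains open.

\end{document}
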